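\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=(\alph*),leftmargin=3em}
\newcommand{\N}{\mathbb N}
\newcommand{\Nrm}{\mathsf N}
\newcommand{\h}{\mathsf h}
\newcommand{\U}{\mathfrak U}
\newcommand{\M}{\mathcal M}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\title{\bfseries Dividing lines and models of Banach space theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
For every complete classical or continuous theory $T$ in a countable
language, we construct a renorming of $\ell_2$ whose pure Banach theory
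interprets $T$ and is NIP exactly when $T$ is. The same equivalence holds
for stability, $n$-dependence, simplicity, $\mathrm{NTP}_2$ and
$\mathrm{NSOP}_n$. For classical $T$, the models of all densities are
classified by a model of $T$ and a Hilbert dimension, and we determine
their elementary embeddings. Khanaki and Poitevin treated the separable
models and NIP for a renorming built from $(\N,<)$. We also prove that
Tsirelson's space has an equivalent norm whose complete theory is NIP.
Thus the Krivine--Maurey theorem does not extend to NIP theories.
\end{abstract}

\section{Introduction and preliminaries}
\subsection{Introduction}
Let $Y$ be the real space $\ell_2\oplus_2\ell_2$ with the norm
$\bigl(\h(u,v)^2+\sup_{i<j}|u_i+v_j|^2\bigr)^{1/2}$, where $\h$ is the
Hilbert norm. Poitevin \cite{Po} showed that the norm formula is unstable
on $Y$ and NIP in $\Th(Y)$. Khanaki and Poitevin proved NIP for all
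formulas \cite[Theorem~2.8]{KP}. They classified the separable models by a
countable model of $\Th(\N,<)$ and a Hilbert dimension, and found the
elementary embeddings \cite[Theorems~3.9 and~3.13]{KP}. Lupini \cite{Lu}
proved NIP for a related renorming indexed by $(\mathbb Q,<)$. These
spaces are built from a linear order, and they are isomorphic to $\ell_2$.
We remove each of the two restrictions.

Let $T$ be a complete classical or continuous theory in a countable
language, and let $\eps>0$. We construct a space $(1+\eps)$-isomorphic to
$\ell_2$ whose pure Banach theory $T^B$ interprets $T$
(Theorem~\ref{thm:universal}). The theory $T^B$ is NIP if and only if $T$
is, and likewise for stability, $n$-dependence, simplicity,
$\mathrm{NTP}_2$ and every $\mathrm{NSOP}_n$. More generally, $T^B$ admits
the same configurations, in the sense of Section~\ref{sec:conventions}, as
the disjoint union of $T$ with a Hilbert space. For instance, the random
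graph gives a Banach space with a simple unstable theory.

If $T$ is classical, or has a definable Hilbertian metric, the models of
$T^B$ are exactly the spaces $X_M\oplus_2K$, where $M\models T$ and $K$ is
a Hilbert space. There is no restriction on density. An elementary
embedding is given by a sign, an elementary embedding of models of $T$,
and an isometric embedding of Hilbert spaces. The underlying
classification theorem applies to $Y$ itself (Corollary~\ref{cor:Y}).
Appendix~\ref{app} shows that the Hilbert space cannot be dropped from
either statement, and that the classification cannot hold for all
continuous theories.

Krivine and Maurey \cite{KM} proved that every infinite-dimensional stable
space contains some $\ell_p$. Whether weaker model-theoretic hypotheses
suffice is discussed in \cite{AIM}. Tsirelson's space \cite{FJ} contains no
$\ell_p$ and no $c_0$. Khanaki \cite{Kh} showed that the norm formula has
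no infinite independent sequence inside that space, which does not give
NIP for the formula in the complete theory; see \cite{KhP,Po}. We prove
that Tsirelson's space has an equivalent norm for which the whole theory
is NIP, even in the language of Banach lattices
(Theorem~\ref{thm:tsirelson}). Hence an NIP theory can have an
infinite-dimensional model in which no infinite-dimensional subspace is
isomorphic to a stable space. We do not decide whether the usual
Tsirelson norm has an NIP theory.

Several ideas come from earlier work. Two-sorted Hilbert expansions are
used in \cite{KP,Lu} and are studied in general by Chevalier and
Hrushovski \cite{CH}. From \cite{KP} we take the use of second differences
to recover the Hilbert norm, and the distance formula for the norming
set. Hanson \cite{Ha} codes metric structures in pure metric spaces.
Ferenczi and Rosendal \cite{FR} code groups in renormings. Henson and
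Raynaud \cite{HR} give elementary classes of the form $X\oplus_2K$. Norms
defined by splitting a vector into a prescribed number of pieces are a
standard tool for Tsirelson's space; see \cite{CS,OT}.

\subsection{An auxiliary structure}
A \emph{spherical set} is a nonempty closed subset $S=-S$ of the unit
sphere of a real Hilbert space. We view it as a structure whose only symbol
is the metric. Since $\langle s,t\rangle=1-d(s,t)^2/2$, every $S'\equiv S$
is again a spherical set. Let $H_S$ be the closed span of $S$, and fix
$\lambda>0$. For a Hilbert space $K$ and $x\in H_S\oplus K$, let $\h(x)$ be
the Hilbert norm and put
\[
 q(x)=\sup_{s\in S}\langle x,s\rangle,\qquad
 \Nrm(x)=\bigl(\h(x)^2+\lambda q(x)^2\bigr)^{1/2}.
\]
Then $\h\le\Nrm\le\sqrt{1+\lambda}\,\h$ and $K=\ker q$. Writing
$X_S=(H_S,\Nrm)$, we have $(H_S\oplus K,\Nrm)=X_S\oplus_2K$.

Call $S$ \emph{admissible} if it has three linearly independent isolated
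points and
\begin{equation}\label{eq:thin}
 \inf\{q(x):x\in H_S,\ \h(x)=1\}=0.
\end{equation}
Condition \eqref{eq:thin} can be tested on finite linear combinations of
points of $S$, so it passes to every $S'\equiv S$. It implies that $H_S$ is
infinite-dimensional.

The auxiliary structure $\M(S,K)$ consists of the sort $S$, the Hilbert
space $H_S\oplus K$ with its ball sorts, and the inclusion map. Let
$\mathcal T_S$ say that the first sort satisfies $\Th(S)$, that the ball
sorts form a Hilbert space, and that the map preserves inner products. Its
models are the structures $\M(S',K)$ with $S'\equiv S$.

\subsection{Logical conventions and configurations}\label{sec:conventions}
We use continuous logic \cite{BBHU} in countable languages. Classical
structures carry the discrete metric. Interpretations may use imaginary
sorts, formed by countable products, definable subsets, definable quotients
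and finite disjoint unions. Monster models are chosen so that all their
reducts are saturated and strongly homogeneous
\cite[Proposition~7.12]{BBHU}. We write $\Hilb$ for the theory of
infinite-dimensional Hilbert spaces and $T_1\sqcup T_2$ for the disjoint
union of two theories. A type in a disjoint union is determined by its two
restrictions.

We need the following form of Beth's theorem.

\begin{lemma}\label{lem:beth}
Let $\mathcal A^+$ expand $\mathcal A$ by predicates. If every isomorphism
between the reducts of two ultrapowers of $\mathcal A^+$ preserves the new
predicates, then they are definable in $\mathcal A$ without parameters.
\end{lemma}
\begin{proof}
Tuples in ultrapowers that have the same type in the reduct are matched by
an isomorphism of the reducts of further ultrapowers
\cite[Theorem~5.7]{BBHU}. Thus each new predicate factors through the
restriction map on type spaces. That map is a continuous surjection of
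compact Hausdorff spaces, so the factor is continuous.
\end{proof}

A \emph{configuration} is a pair $(\Gamma,\mathcal F)$, where $\Gamma$ is a
countable structure in a finite relational signature and $\mathcal F$ is a
set of finite structures in that signature. A theory \emph{admits} it if
some countable product $D$ of sorts of the monster model carries relations,
type-definable with parameters, such that $\Gamma$ has a homomorphism into
$D$ and no member of $\mathcal F$ has one. By saturation it is enough to
map each finite part of $\Gamma$. If $T_1$ is interpretable with parameters
in $T_2$, pulling back relations shows that $T_2$ admits every
configuration admitted by $T_1$.

Each of the following \emph{standard properties} is a configuration with
one forbidden structure.
\begin{enumerate}[label=(\roman*)]
\item For the order property and for $\mathrm{SOP}_n$ with $n\ge3$, take
$\Gamma=(\N,<)$ and forbid the directed cycle of length $2$ or $n$,
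respectively.
\item For $\mathrm{IP}_n$, take the generic $(n+1)$-partite $(n+1)$-uniform
hypergraph, with one relation for edges and one for non-edges. Forbid a
tuple lying in both. Here $\mathrm{IP}_1$ is IP.
\item For the tree properties, $\Gamma$ consists of nodes and finite paths.
The relation $R_1(x,y)$ says that the path $x$ contains the node $y$, and
we forbid $R_1(x,y)\wedge R_1(x,y')\wedge R_2(y,y')$. For TP,
$\mathrm{SOP}_1$ and $\mathrm{SOP}_2$, the nodes form $\omega^{<\omega}$.
The relation $R_2$ consists respectively of the pairs $(\eta i,\eta j)$,
$(\eta j,\eta i\zeta)$ and $(\eta i\zeta,\eta j\zeta')$, where $i<j$ are
letters and $\eta,\zeta,\zeta'$ are words. For $\mathrm{TP}_2$, the nodes
form $\omega\times\omega$, a path meets each row at most once, and $R_2$
consists of the pairs $((n,i),(n,j))$ with $i<j$.
\end{enumerate}
Compactness replaces the type-definable relations by formulas, with a
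positive margin in the continuous case. So these are the usual notions;
compare \cite{DGK}. Each of them implies instability.

\section{Dividing lines of the auxiliary theory}
Throughout this section $S$ is admissible.

\subsection{Types of tuples}
A map $f$ between subsets of spherical sets that preserves distances
extends to a linear isometry $f_*$ of the closed spans.

\begin{lemma}[Matching the two components]\label{lem:types}
Let $\M(S_1,K_1)$ and $\M(S_2,K_2)$ be models of $\mathcal T_S$. Let $f$ be
a partial elementary map from $S_1$ to $S_2$, and let $V$ be a linear
isometry from a closed subspace of $K_1$ into $K_2$. Then $f$ and
$f_*\oplus V$ form a partial elementary map. In particular $\mathcal T_S$
is complete.
\end{lemma}
\begin{proof}
We may assume that $f$ has countable domain and $V$ has separable domain.
Elementary extensions preserve $q$, so we may also assume that both models
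are $\aleph_1$-saturated. By \eqref{eq:thin}, there are unit vectors
orthogonal to $K_i$ on which $q$ is arbitrarily small. By saturation, every
countable subset of $K_i$ is orthogonal to a unit vector of $\ker q=K_i$.
Hence $K_i$ is not separable.

The maps in question preserve atomic formulas. Any further vector is $m+k$,
where $k\in K_1$ and $m$ lies in the closed span of countably many points
of $S_1$. Extend $f$ to these points by saturation, and extend $V$ to $k$
by nonseparability. The situation is symmetric, so the maps form a
back-and-forth system.
\end{proof}

\subsection{Transfer of configurations}
The projection onto $H_S$ is not definable. We therefore represent a vector
by a sequence of approximations to its two components, and use the next
lemma.

\begin{lemma}[Transfer along codes]\label{lem:codes}
Let $\U$ be a monster model with reducts $\U_1,\U_2$, each possibly on only
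some of the sorts. Write $\equiv_1,\equiv_2$ for equality of types in them.
Suppose that every element $x$ of $\U_1$ has \emph{codes}, which are
countable tuples from $\U_2$, and that on each sort the relation ``$c$
codes $x$'' is type-definable in $\U$. Suppose that for every small family
$(c_i)$ of tuples, each $\equiv_2$ to a code, there is a family $(x_i)$
with the following property.
\begin{itemize}
\item[$(*)$] If a subfamily $(c_i)_{i\in J}$ is $\equiv_2$ to a family of
codes of $(y_i)_{i\in J}$, then $(x_i)_{i\in J}\equiv_1(y_i)_{i\in J}$.
\end{itemize}
Then $\Th(\U_2)$ admits every configuration admitted by $\Th(\U_1)$.
\end{lemma}
\begin{proof}
Let relations $R$ on $D$, defined over a tuple $a$, witness
$(\Gamma,\mathcal F)$ in $\U_1$. Code tuples coordinatewise and fix a code
$\hat a$ of $a$. Let $R'(\bar c)$ hold if
$\bar c\,\hat a\equiv_2\bar c'\hat a$ for some code $\bar c'$ of a tuple in
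$R$. The types over $\hat a$ of such $\bar c'$ form a compact set in the
type space of $\U$. Its restriction to $\U_2$ is compact, so $R'$ is
type-definable in $\U_2$. Choosing codes gives a homomorphism from $\Gamma$
for the relations $R'$.

Suppose that $\delta\mapsto c_\delta$ is such a homomorphism from some
$\Delta\in\mathcal F$. We may ignore points that occur in no related tuple.
Apply the hypothesis to the $c_\delta$ together with $\hat a$, obtaining
$x_\delta$ and $a'$. Since $a'\equiv_1a$, an automorphism of $\U_1$ lets us
assume $a'=a$. By $(*)$, the map $\delta\mapsto x_\delta$ is a homomorphism
into $D$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:config}
The theories $\mathcal T_S$ and $\Th(S)\sqcup\Hilb$ admit the same
configurations.
\end{proposition}
\begin{proof}
Let $\U=\U_1=\M(S',K)$ be a monster model. Forgetting the inclusion map
gives a model $\U_2$ of $\Th(S)\sqcup\Hilb$, which proves one direction.

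For the other, let a point of $S'$ be its own code. Put
$D_n=\{\frac1n\sum_{j\le2n^2}s_j:s_j\in S'\}$. The distance from any vector
of $H_{S'}$ to $D_n$ tends to zero. For a finite linear combination this
follows by rounding the coefficients to multiples of $2/n$ and padding with
pairs $s,-s$, and such combinations are dense. A code of a vector $x$ is a
sequence $(\bar s_n,v_n)_{n\ge1}$ such that $\bar s_n$ represents a point
$m_n\in D_n$ and
\[
 v_n=x-m_n,\qquad \h(v_n)\le\operatorname{dist}_\h(x,D_n)+1/n.
\]
This relation is type-definable, and $\h(v_n)\le\h(x)+1$. If $x=m+k$ with
$m\in H_{S'}$ and $k\in K$, Pythagoras' theorem gives $m_n\to m$ and
$v_n\to k$.

If $c_i$ is $\equiv_2$ to the code of a vector, its two sequences are
Cauchy, because their mutual distances are determined by the type in
$\U_2$. Let $m^i\in H_{S'}$ and $v^i$ be their limits. As in
Lemma~\ref{lem:types}, saturation makes $\dim K$ larger than any small
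cardinal. Choose a linear isometry $V$ from the span of all the $v^i$ into
$K$, and put $x_i=m^i+Vv^i$. In the situation of $(*)$, the entries from
$S'$ are matched by a partial elementary map, and the $K$-components of the
$x_i$ and of the $y_i$ have the same Gram matrix. Lemma~\ref{lem:types}
gives $(*)$.
\end{proof}

\subsection{Disjoint unions}
\begin{lemma}\label{lem:ramsey}
A theory $T$ has a given standard property if and only if $T\sqcup\Hilb$
has it.
\end{lemma}
\begin{proof}
Let $(\Gamma,\{\Delta\})$ be the configuration. We claim that, for every
finite coloring of the related tuples of $\Gamma$, each finite part of
$\Gamma$ has a homomorphism into $\Gamma$ that is monochromatic on each
relation.

Grant the claim, and let $T\sqcup\Hilb$ admit the configuration. By
compactness we can arrange that the tuples in each relation of $\Gamma$ are
sent to realizations of one complete type over the parameters. Shrink the
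witnessing relations to these types. The resulting structure is a direct
product $D_1\times D_2$, with one factor from each theory. Both factors
receive $\Gamma$, and one of them does not receive $\Delta$. Since $\Hilb$
is stable \cite[Section~15]{BBHU}, that factor comes from $T$.

For (i) the claim is Ramsey's theorem. For (ii) it is the
Ne\v set\v ril--R\"odl theorem for partite hypergraphs; see \cite{CPT}.
For $\mathrm{TP}_2$, take many rows and use Ramsey's theorem to make $R_2$
monochromatic in each. Color a path through all these rows by the list of
colors of its $R_1$-pairs. The product pigeonhole principle gives
$m$-element subsets of the rows on which this list is constant. Both colors
now depend only on the row. Keep $m$ rows with the same colors, and
complete paths by fixed entries in the other rows.

For the remaining three properties, take the tree of a large finite height
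and use its leaves as paths. By the partition theorem for trees of finite
height \cite{KKS}, there is an $m$-branching subtree of full height in
which the color of a pair depends only on the two levels, the level of the
meet, and the lexicographic order. Given levels $l_0<\dots<l_m$, embed
$m^{\le m}$ in it by starting at $0^{l_0}$ and writing the letter $i$ at
step $t$ as $0^{l_t-l_{t-1}-1}i$. Send each path to a leaf above its image.
By Ramsey's theorem we can choose the levels so that $R_1$ is monochromatic
and the color of an $R_2$-pair depends only on the order type of $(t,a,b)$.
Here $a,b$ are the lengths of the two words and $t$ is the first step at
which they differ.

It remains to map a finite part of $\Gamma$ homomorphically so that just
one order type occurs, and then to take $m$ large. For TP we already have
$t=a=b$. For $\mathrm{SOP}_1$, with letters $j<n$, substitute $0^{n-j}1$
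for $j$; then $t=a<b$. For $\mathrm{SOP}_2$, append a nonempty block of
zeros at each node so that length increases strictly with the lexicographic
order; then $t<a<b$.
\end{proof}

\section{Models of the Banach theory}
\subsection{Recovering the Hilbert norm}
\begin{lemma}[Definability of $\h$]\label{lem:h}
If $S$ is admissible, then $\h$ is definable without parameters in the pure
Banach space $X_S$.
\end{lemma}
\begin{proof}
An ultrapower of $(X_S,\h)$ has the form $(X_{S'}\oplus_2K,\h)$ with
$S'\succeq S$, and isolated points of $S$ remain isolated in $S'$. Put
\[
 g(x)=\inf_z\Bigl(\tfrac12\Nrm(z+x)^2+\tfrac12\Nrm(z-x)^2-\Nrm(z)^2\Bigr),
\]
where $z$ ranges over the whole space. Convexity of $q^2$ gives $g\ge\h^2$.
If $v$ is an isolated point and $x\perp v$, then $q(Rv\pm x)=q(Rv)=R$ for
large $R$. Hence $g=\h^2$ on $v^\perp$.

Identify two such ultrapowers by a linear isometry, and let $\h,\h'$ be
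their Hilbert norms. They have the same $g$. So the quadratic form
$B=\h'^2-\h^2$ is nonpositive on three hyperplanes $v_i^\perp$ with
linearly independent $v_i$, and nonnegative on some hyperplane. Thus $B$ is
definite on no two-dimensional subspace, and its radical $L$ has
codimension at most two. Some $\langle\cdot,v_i\rangle$ is nonzero on $L$,
so the space equals $L+v_i^\perp$. It follows that $B\le0$ everywhere. By
symmetry $B=0$, and Lemma~\ref{lem:beth} applies.
\end{proof}

\subsection{Classification and elementary embeddings}
\begin{theorem}\label{thm:class}
Let $S$ be admissible.
\begin{enumerate}
\item The models of $\Th(X_S)$ are exactly the spaces $X_{S'}\oplus_2K$,
where $S'\equiv S$ and $K$ is any Hilbert space.
\item The elementary embeddings $X_{S_1}\oplus_2K_1\to X_{S_2}\oplus_2K_2$
between them are exactly the maps $f_*\oplus V$, where $f:S_1\to S_2$ is
elementary and $V:K_1\to K_2$ is a linear isometry.
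\item $\Th(X_S)$ interprets $\Th(S)$ without parameters and admits the same
configurations as $\Th(S)\sqcup\Hilb$. It has the same standard properties
as $\Th(S)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The norm $\Nrm$ is a formula of $\mathcal T_S$. Each $\Nrm$-ball is the
image of an $\h$-ball under a definable radial retraction, as in
\cite[Lemma~1.1]{KP}. So $X_{S'}\oplus_2K$ is interpreted uniformly in
$\M(S',K)$. By Lemma~\ref{lem:types}, the spaces in (a) are models and the
maps in (b) are elementary.

Conversely, $\h$ and hence $q$ are definable in $X_S$ by Lemma~\ref{lem:h}.
The $\h$-balls are definable by radial retraction, and $S$ is definable
because
\[
 \operatorname{dist}_\h(x,S)^2=\h(x)^2+1-2q(x).
\]
Thus $X_S$ interprets $\M(S,0)$ on its own vector space. In any
$X\equiv X_S$ the same formulas give a model $\M(S',K)$ of $\mathcal T_S$
in which $\Nrm^2=\h^2+\lambda q^2$. This proves (a). An elementary
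embedding preserves these definitions. It therefore restricts to an
elementary map of spherical sets and to an isometry of the kernels of $q$,
which proves (b). The theories $\Th(X_S)$ and $\mathcal T_S$ interpret each
other, so (c) follows from Proposition~\ref{prop:config} and
Lemma~\ref{lem:ramsey}.
\end{proof}

For an infinite linear order $I$, let
$\mathcal E_I=\{\pm(e_i,e_j)/\sqrt2:i<j\}\subseteq\ell_2(I)\oplus_2\ell_2(I)$.
With $\lambda=2$ we have $Y=X_{\mathcal E_\N}\oplus_2\mathbb R$.

\begin{corollary}\label{cor:Y}
For every infinite linear order $I$ and every $\lambda>0$, the theory of
$X_{\mathcal E_I}$ is NIP. The models of $\Th(Y)$, of arbitrary density,
are exactly the spaces $X_{\mathcal E_I}\oplus_2K$ with $\lambda=2$ and
$I\equiv(\N,<)$.
\end{corollary}
\begin{proof}
All points of $\mathcal E_I$ are isolated. A sum of $n$ of them with
disjoint index pairs has $\h=\sqrt n$ and $q\le1$, so $\mathcal E_I$ is
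admissible. It is uniformly interpretable in $I$ with parameters, and
linear orders are NIP \cite{Si}. Apply Theorem~\ref{thm:class}.

By \cite[Theorems~3.9 and~3.13]{KP}, the countable sets equivalent to
$\mathcal E_\N$ are the $\mathcal E_I$ with $I\equiv(\N,<)$ countable, and
their elementary embeddings are elementary order embeddings times a sign.
Any $S'\equiv\mathcal E_\N$ is the directed union of its countable
elementary substructures containing a fixed one. Use the fixed one to make
all the signs positive. Then $S'\cong\mathcal E_I$, where $I$ is the
directed union of the orders.
\end{proof}

\subsection{Spherical sets from arbitrary theories}
Let $T$ be a complete one-sorted theory. We may assume that its language is
relational and its predicates are $[0,1]$-valued. Call $T$
\emph{Hilbertian} if there is a predicate $\kappa$, definable without
parameters, such that in every model $M$ we have
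$\kappa(a,b)=\langle e(a),e(b)\rangle$ for an injection $e$ of $M$ into the
unit sphere of a Hilbert space $H$. By compactness, $\|e(a)-e(b)\|$ is then
uniformly equivalent to the metric. Every theory with the discrete metric
is Hilbertian. So is every theory with a definable metric $d$ that embeds
isometrically in Hilbert space, by taking $\kappa=\exp(-d^2)$.

Suppose that $T$ is Hilbertian and $M\models T$. Let $M_*$ be $M$ with a
new named isolated point $*$, extend the predicates by zero, and put
$e(*)=0$. List the atomic formulas of $M_*$ in the variables
$x_1,x_2,\dots$ as $\varphi_1,\varphi_2,\dots$. Let $u_0,u_1,\dots$ be an
orthonormal basis of $\ell_2$. In $\ell_2\oplus\ell_2(H)$ define
\[
 z(\bar a)=\Bigl(\sum_{n\ge1}2^{-n}\varphi_n(\bar a)u_n,\
 (2^{-n}e(a_n))_{n\ge1}\Bigr)\qquad(\bar a\in M_*^\N),
\]
and the \emph{markers} $o_\infty=10u_0$ and $o_n=o_\infty+2^{-n}u_n$ for
$n\ge1$. All these points form a bounded closed set $Z_M$. Let $\gamma$ be
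the Gaussian embedding into a Hilbert space, so that
$\langle\gamma(z),\gamma(z')\rangle=\exp(-\|z-z'\|^2)$. Put
$S_M=\gamma(Z_M)\cup-\gamma(Z_M)$. Write $M^\pm$ for the disjoint union of
$M$ and an unnamed two-element set of signs.

\begin{lemma}[Recovering the structure]\label{lem:SM}
The set $S_M$ is admissible. It is bi-interpretable with $M^\pm$ without
parameters, uniformly in $M\models T$.
\end{lemma}
\begin{proof}
Direct computation gives
\begin{equation}\label{eq:marker}
 \|z(\bar a)-o_\infty\|^2-\|z(\bar a)-o_n\|^2=4^{-n}(2\varphi_n(\bar a)-1).
\end{equation}
With a marker in place of $z(\bar a)$, the left side is $\pm4^{-n}$. Hence
$x=\gamma(o_n)-\gamma(o_\infty)$ satisfies $q(x)\le4^{-n}$, while
$\h(x)^2=2-2\exp(-4^{-n})\ge4^{-n}$. This gives \eqref{eq:thin}. The points
$\gamma(o_n)$ are isolated. They are linearly independent because the
Gaussian kernel is strictly positive definite.

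The set $S_M$ is an imaginary sort of $M^\pm$. Both $M_*$ and the set of
signs are definable quotients of it. So $S_M$ with all its induced
predicates is bi-interpretable with $M^\pm$. By Lemma~\ref{lem:beth}, it
suffices to show that, for any $M,N\models T$, every surjective isometry
$S_M\to S_N$ is induced by an isomorphism $M\to N$ and a sign.

Two points have the same sign exactly when their inner product is positive.
After a change of sign we therefore have an isometry $g:Z_M\to Z_N$. The
relation $\|z-z'\|<2$ has two classes, the countable set of markers and its
uncountable complement. So $g$ preserves the set of markers, fixes its only
accumulation point $o_\infty$, and fixes each $o_n$. By \eqref{eq:marker},
the induced bijection $M_*^\N\to N_*^\N$ preserves every $\varphi_n$. It
then preserves $\sum_n4^{-n}\|e(a_n)-e(b_n)\|^2$. It fixes the constant
tuple $*$, so it also preserves
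\[
 [\bar a,\bar b]=\sum_n4^{-n}\langle e(a_n),e(b_n)\rangle.
\]
On tuples whose only entry different from $*$ is the $n$th, it acts by a
bijection $f_n:M\to N$. If $\bar b$ is such a tuple, then $a_n=b_n$ exactly
when $[\bar a,\bar b]=4^{-n}$. Hence the bijection acts coordinatewise by
the maps $f_n$. It preserves constant tuples, so the $f_n$ coincide. Their
common value preserves atomic formulas and is the required isomorphism.
\end{proof}

\begin{theorem}[Universality]\label{thm:universal}
Let $T$ be a complete one-sorted classical or continuous theory in a
countable language, and let $\eps>0$. There is a space
$(1+\eps)$-isomorphic to $\ell_2$ whose pure Banach theory $T^B$ has the
following properties.
\begin{enumerate}
\item $T^B$ interprets $T$ without parameters and admits the same
configurations as $T\sqcup\Hilb$. It is stable, NIP, $n$-dependent, simple,
$\mathrm{NTP}_2$ or $\mathrm{NSOP}_n$ exactly when $T$ has the same
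property.
\item If $T$ is Hilbertian, in particular if it is classical, the models of
$T^B$ are exactly the spaces $X_M\oplus_2K$, where $X_M=X_{S_M}$,
$M\models T$, and $K$ is any Hilbert space. Elementary embeddings
$X_M\oplus_2K\to X_N\oplus_2K'$ correspond bijectively to triples
consisting of a sign, an elementary embedding $M\to N$, and a linear
isometry $K\to K'$. The isomorphism type of $M$ and the dimension of $K$
are complete isometric invariants.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\lambda$ with $\sqrt{1+\lambda}\le1+\eps$, and a separable
$M\models T$. If $T$ is Hilbertian, put $T^B=\Th(X_M)$. An elementary
embedding of $M^\pm$ is an elementary embedding of $M$ together with a
permutation of the signs. With parameters, the signs can be interpreted in
a Hilbert space. So (a) and (b) follow from Lemma~\ref{lem:SM},
Theorem~\ref{thm:class} and Lemma~\ref{lem:ramsey}.

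For general $T$, give $\widetilde M=M\times\N$ the discrete metric, and
pull back all predicates of $M$, including its metric $d$. The theory
$\widetilde T$ of $\widetilde M$ is Hilbertian and interprets $T$ as the
quotient by $d$. Put $T^B=\widetilde T^B$. It remains to show that
$T\sqcup\Hilb$ admits every configuration admitted by
$\widetilde T\sqcup\Hilb$.

In a monster model, the quotient map $\pi$ is onto a saturated model of $T$
and has large fibers. By back-and-forth, the type of a tuple is determined
by its equality pattern and the type of its image under $\pi$. Expand
$\widetilde T\sqcup\Hilb$ by the quotient sort, a second Hilbert space, and
an injection $u$ of $\widetilde M$ onto an orthonormal family in that
space. Code a point $a$ by $(\pi a,u(a))$, and code a vector of the first
Hilbert space by itself. The codes lie in a reduct that is a model of
$T\sqcup\Hilb\sqcup\Hilb$. To decode a family of pairs $(m,v)$, choose a
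point of $\pi^{-1}(m)$ for each pair, with distinct points for distinct
pairs. Then $(*)$ holds. Lemma~\ref{lem:codes} finishes the proof, since
$T\sqcup\Hilb\sqcup\Hilb$ is interpretable in $T\sqcup\Hilb$.
\end{proof}

\section{An NIP renorming of Tsirelson's space}
This section is independent of the previous two. We replace the seminorms
in the implicit equation for Tsirelson's norm by averages that become
additive at nonstandard indices. The part of a monster model disjoint from
the standard coordinates is then an $L_1$-space with a family of weights
indexed by a linear order. We also attach weights to the coordinates, so
that the possible families of weights are invariant under order
automorphisms.

\subsection{The norm}
For each $p\ge1$, list $p$ times every nondecreasing function
$\rho:\{1,\dots,p\}\to\{1,1+\frac1p,\dots,2\}$ with $\rho(p)=2$. Write this
list as $(\rho_\omega)_{\omega\in J_p}$, where $J_1,J_2,\dots$ are
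successive intervals partitioning $\N=\{1,2,\dots\}$. Put $m_k=2^{2^k}$.
Since $|J_p|=p\binom{2p-1}p\le p4^{p-1}$, we have $J_p\subseteq[p,m_p]$.
Let $P_k$ be restriction to $\bigcup_{p\ge k}J_p$, and put
$Q_p=P_p-P_{p+1}$. Given a lattice seminorm $\|\cdot\|$ on $c_{00}$, define
\begin{align*}
 b_k(x)&=\max_{p\ge k}\sum_{\omega\in J_p}\rho_\omega(k)|x_\omega|,
 \qquad g_k(x)=\max\{\|P_kx\|,b_k(x)\},\\
 \sigma_{k,m}(x)&=\max\Bigl\{\sum_{j=1}^mg_k(x_j):x_j\ge0,\
 \sum_{j=1}^m x_j=|x|\Bigr\},\qquad
 A_k(x)=2^{-k}\sum_{l=2^k}^{2^{k+1}-1}\sigma_{k,2^l}(x).
\end{align*}
By convexity the maximum in $\sigma_{k,m}$ is attained at pairwise disjoint
$x_j$. Hence these are all lattice seminorms. Start with the zero seminorm
and repeatedly replace $\|\cdot\|$ by $\frac12\sup_kA_k$. The iterates
increase and are bounded by the $\ell_1$-norm. Their limit satisfies
\begin{equation}\label{eq:norm}
 \|x\|=\tfrac12\sup_kA_k(x).
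\end{equation}
From now on all the seminorms are computed from this limit, and $X$ is the
completion of $(c_{00},\|\cdot\|)$.

We use two facts about Tsirelson's space and its basis $(t_n)$; see also
\cite{CS}. By Casazza and Odell \cite{CO}, its norm is equivalent to the
least norm $\|\cdot\|_{\rm mod}\ge\|\cdot\|_\infty$ such that
$\|x\|_{\rm mod}\ge\frac12\sum_{j\le n}\|E_jx\|_{\rm mod}$ for all pairwise
disjoint $E_1,\dots,E_n\subseteq[n,\infty)$. By Bellenot \cite{Be},
$(t_{k_n})$ is equivalent to $(t_n)$ whenever $(k_n)$ is strictly
increasing and primitive recursive.

\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item $\|P_kx\|\le A_k(x)=A_k(P_kx)\le2\|P_kx\|$, and $A_j(P_kx)\le A_k(x)$
for $j\le k$.
\item If $x=Q_px$ and $k\le p$, then
$A_k(x)=\sum_\omega\rho_\omega(k)|x_\omega|$ and $\|x\|=\|x\|_{\ell_1}$.
Thus $b_k(x)=\sup_{p\ge k}A_k(Q_px)$ for every $x$.
\item For $x,y\ge0$, we have
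$0\le A_k(x)+A_k(y)-A_k(x+y)\le2^{2-k}\|x+y\|$.
\item The unit vector basis of $X$ is equivalent to $(t_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definitions, \eqref{eq:norm}, and monotonicity of
the $\rho_\omega$. On vectors supported in $J_p$ we have
$\|\cdot\|\le\|\cdot\|_{\ell_1}\le b_k$, and $b_k$ is additive on the
positive ones. So $A_k=b_k$ there, and $k=p$ gives the rest of (b).

For (c), note that $\sigma_{k,m_k}(x)\le A_k(x)\le2\|P_kx\|$. Sorting
$m_k^2$ pieces into $m_k$ groups of $m_k$ gives
$\sigma_{k,m_k^2}(x)\le2\sigma_{k,m_k}(x)\le4\|x\|$. For $x,y\ge0$ we have
$\sigma_{k,m}(x)+\sigma_{k,m}(y)\le\sigma_{k,2m}(x+y)$. Averaging over
$m=2^l$ gives
\[
 A_k(x)+A_k(y)\le A_k(x+y)+2^{-k}\sigma_{k,m_k^2}(x+y).
\]

For (d), let $E_1,\dots,E_n\subseteq[n,\infty)$ be disjoint, with
$n\in J_k$. Then $n\le m_k$, so
$\|x\|\ge\frac12\sigma_{k,m_k}(x)\ge\frac12\sum_j\|E_jx\|$. Together with
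(b) this gives $\|\cdot\|\ge\|\cdot\|_{\rm mod}$. Conversely, put
$\|x\|'=\|\sum_nx_nt_{m_{n+1}}\|_{\rm mod}$. For at most $m_{k+1}$ disjoint
sets $E_j$ we have $\sum_j\|P_kE_jx\|'\le2\|x\|'$. In particular
$\|Q_px\|_{\ell_1}\le2\|Q_px\|'$, and so $b_k(x)\le4\|P_kx\|'$. By
induction every iterate, and hence the limit, is at most $4\|\cdot\|'$. The
two quoted facts complete the proof.
\end{proof}

\subsection{Weights in a monster model}
Expand the Banach lattice $X$ by the sort $(\N,<)$, the map
$(k,x)\mapsto P_kx$, and the predicates $A_k(x)$ and $\|x\|_\infty$. Add a
discrete sort of coordinates, all of them named, with the map
$\omega\mapsto e_\omega$. Let $\U$ be a monster model, with lattice $Z$ and
order $I$. Put $I_\infty=I\setminus\N$.

Equation \eqref{eq:norm} holds in $Z$ with $k$ ranging over $I$. For
$i\in\N$, the seminorms $b_i,g_i,\sigma_{i,m}$ are formulas and still
compute $A_i$. By saturation $\sigma_{i,m}$ is attained at disjoint pieces.
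By Lemma~\ref{lem:norm}(c), $A_k$ is additive on positive vectors for
$k\in I_\infty$.

The basis of $X$ is boundedly complete, since Tsirelson's space is
reflexive. So $(1-P_i)z$ converges in $X$ as $i\to\infty$ in $\N$, for each
$z\in Z$. This gives a decomposition into disjoint bands
\[
 Z=X\oplus W,\qquad W=\{z:P_iz=z\text{ for all }i\in\N\}.
\]
For $z\in W$ let $\nu(z)$ be the increasing limit of $A_i(z)$ for $i\in\N$.
Then $\|z\|\le\nu(z)\le2\|z\|$, and $\nu$ is additive on $W_+$. By
Kakutani's theorem, $(W,\nu)=L_1(\mu)$ for a decomposable measure $\mu$.
All integrals below are against $\mu$.

For $k\in I_\infty$, write $A_k(z)=\int w_k|z|$ on $W$, with
$w_k\in L_\infty(\mu)$. By Lemma~\ref{lem:norm}(a), $w_k$ takes values in
$\{0\}\cup[1,2]$, and $P_k$ is multiplication by the indicator of
$\{w_k>0\}$. Put $W_p=Q_pW$ for $p\in I_\infty$. Call $z\in W$
\emph{diffuse} if $Q_pz=0$ for all $p$. Every vector of $W$ is the sum of a
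diffuse vector and countably many $Q_pz$. For $i\in\N$, define $w_i=1$ on
the diffuse band, and define $w_i$ on each $W_p$ by $A_i(z)=\int w_i|z|$,
using Lemma~\ref{lem:norm}(b). Then $\frac12\le w_i\uparrow1$. For $j\le k$
in $I$, Lemma~\ref{lem:norm}(a) gives, almost everywhere,
\begin{equation}\label{eq:profile}
 w_k=0\qquad\text{or}\qquad0<w_j\le w_k\le2w_j.
\end{equation}
Setting $w_\infty=0$, we deduce
\begin{equation}\label{eq:between}
 |w_k-w_j|\le|w_l-w_j|\qquad(j\le k\le l\le\infty).
\end{equation}

For $z\in W$, the conditions $P_rz=z$ and $A_r(z)\le\nu(z)$ hold for all
$r\in\N$. By saturation they hold for some $r\in I_\infty$, which we call a
\emph{base index} of $z$. Then $w_r=1$ on $\supp z$, and
$A_i(z)\le A_r(z)$ for $i\in\N$. Consequently
\begin{equation}\label{eq:Wnorm}
 \|z\|=\tfrac12\sup_{k\in I_\infty}\int w_k|z|,\qquad
 b_i(z)=\sup_{p\in I_\infty}\int_{\{w_p>0=w_{p+1}\}}w_i|z|.
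\end{equation}

For $r\in I_\infty$, let $(V,G)$ be either $(W_r,[1,r])$ or
$(P_rW,[r,\infty))$. In both cases $A_k(z)=\int w_k|z|$ for $z\in V$ and
$k\in G$. For $z\in V_+$, a finite tuple $\bar k$ from $G$, and linear
forms $\ell_1,\dots,\ell_m$, it follows that
\[
 \int\max_j\ell_j(w_{\bar k})\,z
 =\sup\Bigl\{\sum_j\ell_j\bigl(A_{\bar k}(z_j)\bigr):z_j\ge0,\
 \sum_jz_j=z\Bigr\}.
\]
The right side is a formula. By the lattice form of the Stone--Weierstrass
theorem,
\begin{equation}\label{eq:psi}
 \int\psi(w_{\bar k})\,z\quad\text{is a definable predicate of }(z,\bar k)
\end{equation}
on this domain, for every continuous positively homogeneous $\psi$.

Say that $C\subseteq I$ \emph{controls} $z\in W$ if $\N\subseteq C$ and,
for all $k\in I$ and $\eps>0$, there are $j\in C$ and
$l\in C\cup\{\infty\}$ with $j\le k\le l$ and $\int|w_l-w_j||z|\le\eps$.
Then $C$ controls every vector in the band generated by $z$.

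\begin{lemma}[Countable control]\label{lem:control}
Every $z\in W$ is controlled by a countable set. If $z$ is diffuse, the
lattice supremum $w^*=\sup_{k\in I_\infty}w_k$ equals $2$ on $\supp z$.
\end{lemma}
\begin{proof}
Assume $z\ge0$, fix $\eps>0$, and let $k_0$ be a base index. Choose
$i\in\N$ with $\int(1-w_i)z\le\eps$. The pair $(i,k_0)$ handles all
$k\in[i,k_0]$. By elementarity and saturation there is $r>k_0$ with
$P_rz=0$, and the pair $(r,\infty)$ handles all $k\ge r$.

On $[k_0,\infty)$ the function $\delta(j,k)=\int|w_j-w_k|z$ is definable by
\eqref{eq:psi}. Given $k_s$, stop if $\delta(k_s,r)\le\eps$. Otherwise the
least number principle, transferred from $\N$, gives $k_{s+1}\in(k_s,r]$
with $\delta(k_s,k_{s+1})\ge\eps/2$ and $\delta(k_s,k_{s+1}-1)\le\eps$. The
process stops, because \eqref{eq:profile} gives
$\sum_s\delta(k_s,k_{s+1})\le4\nu(z)$. Collect the endpoints for all
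$\eps=1/n$.

If $z$ is diffuse and $0\le y\le z$, then \eqref{eq:Wnorm} gives $b_i(y)=0$
and $g_i(y)\le\frac12\int w^*y$. Summing over pieces gives
$A_i(z)\le\frac12\int w^*z$ for every $i\in\N$. Hence
$\int z\le\frac12\int w^*z$. Since $w^*\le2$, the claim follows.
\end{proof}

\subsection{Matching along order automorphisms}
Let $f$ be an automorphism of $(I,<)$. It fixes $\N$ pointwise. Put
$w=(w_k)_{k\in I}$ and $w^f=(w_{f(k)})_{k\in I}$. For $z,z'\in W_+$, write
$z\sim_fz'$ if the law of $w$ under $z\mu$ equals the law of $w^f$ under
$z'\mu$. If $C$ controls $z$, then \eqref{eq:between} has three
consequences. Each $w_kz$ is a limit of vectors $w_jz$ with $j\in C$. The
relation $z\sim_fz'$ can be checked on the coordinates in $C$. If $f$ fixes
$C$ pointwise, then $w_{f(k)}z=w_kz$ for every $k$.

\begin{lemma}[The law determines the norm]\label{lem:law}
If $z\sim_fz'$ and $x\in X_+$, then $\|x+z\|=\|x+z'\|$.
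\end{lemma}
\begin{proof}
By density we may take $x$ finitely supported, and we induct on the size of
its support. By \eqref{eq:Wnorm} we have $\|z\|=\|z'\|$ and
$b_i(z)=b_i(z')$, which settles $x=0$. For $x\ne0$, let $\delta\le2\|x\|$
be the supremum of $\bigl|\|x+z\|-\|x+z'\|\bigr|$ over all pairs
$z\sim_fz'$. For $k\in I_\infty$ we have $A_k(x+z)=A_{f(k)}(x+z')$.

Fix $i\in\N$ and a disjoint decomposition $x+z=\sum_j(x_j+z_j)$ attaining
$\sigma_{i,m}(x+z)$, with $x_j\in X$ and $z_j\in W$. The law of $w$ under
$z_j\mu$ has a density $\phi_j$ with respect to its law under $z\mu$, and
$\sum_j\phi_j=1$. Put $z_j'=\phi_j(w^f)z'$. Then $z_j\sim_fz_j'$ and
$\sum_jz_j'=z'$. Now
\[
 g_i(x_j+z_j)=\max\{\|P_ix_j+z_j\|,\ b_i(x_j),\ b_i(z_j)\}.
\]
By induction, replacing $z_j$ by $z_j'$ leaves this unchanged unless
$P_ix_j=x$. That happens for at most one $j$, and then the change is at
most $\delta$. By symmetry $|A_i(x+z)-A_i(x+z')|\le\delta$. Equation
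\eqref{eq:norm} gives $\delta\le\delta/2$, so $\delta=0$.
\end{proof}

In $X$, every $z\ge0$ dominates $\|z\|_\infty e_\omega$ for some $\omega$,
and splits into two disjoint parts of norm at least
$\|z\|/2-\|z\|_\infty$. Both statements transfer to $Z$. So the atoms of
$W$ are the multiples of the vectors $e_\omega\in W$, and its atomless band
is $W_c=\{z\in W:\|z\|_\infty=0\}$.

\begin{lemma}[Realizing a transported law]\label{lem:realize}
Let $z\in W_+$ be an atom or a member of $W_c$, and let $v\in W_+$. There
is $z'\in W_+$ of the same kind with $z\sim_fz'$ and $z'\wedge v=0$.
\end{lemma}
\begin{proof}
Laws are additive in $z$, so we may assume that $z\in W_r$ for some $r$, or
that $z$ is diffuse. In the first case put $(V,G)=(W_r,[1,r])$. In the
second let $r$ be a base index and put $(V,G)=(P_rW,[r,\infty))$. Define
$V'$ in the same way from $r'=f(r)$. Let $C\ni r$ be a countable set
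controlling $z$.

We seek $z'\in V'_+$ disjoint from $v$ such that
\begin{equation}\label{eq:realize}
 \int\psi(w_{f(\bar k)})\,z'=\int\psi(w_{\bar k})\,z
\end{equation}
for all finite $\bar k$ from $C\cap G$ and all continuous positively
homogeneous $\psi$. We also require $\|z'\|_\infty=0$ if $z\in W_c$, and
that $z'$ is $\|z\|$ times some $e_\omega$ if $z$ is an atom. By
\eqref{eq:psi} these conditions form a partial type. It suffices to satisfy
finitely many of them approximately.

Let $k_1<\dots<k_n$ include $r$. Approximate the law of $w_{\bar k}$ under
$z\mu$ by a finite combination of point masses in its support. If $z$ is an
atom, the law is already a point mass. By \eqref{eq:profile}, a point
$\bar a$ of the support satisfies
\[
 0<a_1\le\dots\le a_t\le2a_1,\qquad a_s=0\quad(s>t)
\]
for some $t$ with $k_t\ge r$. The index $p=f(k_t)$ is nonstandard. By the
choice of the functions $\rho_\omega$ and by saturation, there are
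infinitely many $e_\omega\in W_p\subseteq V'$ with
$A_{f(k_s)}(e_\omega)=2a_s/a_t$ for all $s$. On each of them
$w_{f(\bar k)}$ is proportional to $\bar a$. So a suitable multiple of one
of them, or of an average of many, reproduces the contribution of the point
mass to \eqref{eq:realize}. Averaging makes $\|\cdot\|_\infty$ small. Since
$\sum_\omega\nu(ce_\omega\wedge v)\le\nu(v)$ for every $c>0$, we can also
make the meet with $v$ small. Thus $z'$ exists.

By \eqref{eq:realize}, the law of $(w_k/w_r)_{k\in C\cap G}$ under
$w_rz\mu$ equals the law of $(w_{f(k)}/w_{r'})_{k\in C\cap G}$ under
$w_{r'}z'\mu$. In the first case, $1/w_r$ is the limit of the ratios
$w_i/w_r$ for $i\in\N$, and likewise for $r'$. So the laws of the weights
themselves agree on $C\cap G$. The weights beyond $r$ and $r'$ vanish on
the respective supports, and hence $z\sim_fz'$.

In the second case $w_r=1$ on $\supp z$, and by Lemma~\ref{lem:control} the
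supremum of the ratios is $2$ almost everywhere. Since $w_{f(k)}\le2$ and
$w_{r'}\ge1$ on $\supp z'$, we get $w_{r'}=1$ there. The laws of the
weights thus agree on $C\cap G$, and then on $G$ by \eqref{eq:between}. As
$Q_p$ is multiplication by the indicator of $\{w_p>0=w_{p+1}\}$, the vector
$z'$ is diffuse. All weights below $r$ and $r'$ therefore equal $1$ on the
respective supports, and again $z\sim_fz'$.
\end{proof}

Call a closed sublattice $E\subseteq W$ \emph{good} if it is separable,
invariant under multiplication by every $w_k$, and of the form
$E_a\oplus E_c$, where $E_a$ is the closed span of some atoms of $W$ and
$E_c\subseteq W_c$. By Lemma~\ref{lem:control}, every countable subset of
$W$ lies in a good sublattice. An \emph{$f$-isomorphism} is a
$\nu$-isometric lattice isomorphism $U$ between good sublattices that
respects the two summands and satisfies $U(w_kz)=w_{f(k)}Uz$. Comparing
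moments shows that $z\sim_fUz$ for $z\ge0$.

\begin{proposition}\label{prop:elementary}
If $U$ is an $f$-isomorphism, then $\mathrm{id}_X\oplus U$ is a partial
elementary map of $Z$ in the language of Banach lattices.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:law} these maps preserve $\|\cdot\|$. The inverse of an
$f$-isomorphism is an $f^{-1}$-isomorphism. So we obtain a back-and-forth
system once we extend $U:E\to E'$ to any good $F\supseteq E$.

The atoms of $F_a$ outside $E$ are disjoint from $E$. Map them one at a
time by Lemma~\ref{lem:realize}, keeping each image disjoint from the range
obtained so far. Next take a weak unit $y$ of $F_c\cap E^\perp$, and choose
$y'\in W_c$ disjoint from $E'$ with $y\sim_fy'$. Extend $U$ by
$\phi(w)y\mapsto\phi(w^f)y'$ for integrable $\phi$. We may now assume that
$E_a=F_a$ and that $E_c$ contains a weak unit $u$ of $F_c$.

Dividing by $u$ identifies $E_c\subseteq F_c$ with
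$L_1(\Sigma)\subseteq L_1(\Sigma_1)$, where $\Sigma\subseteq\Sigma_1$ are
separable algebras of components of $u$, with measure $\nu$. Each $w_k$ is
$\Sigma$-measurable. The components of $Uu$ form an atomless measure
algebra. So every finite subalgebra of $\Sigma_1$ embeds into it, preserving
measure and agreeing with $U$ on its elements from $\Sigma$. On this
algebra $\nu=A_r$, where $r$ is a base index of $Uu$. The conditions for
such an embedding therefore form a partial type, and saturation extends
$U|_\Sigma$ to $\Sigma_1$. The induced map on $L_1(\Sigma_1)$ is
multiplicative and sends $w_k$ to $w_{f(k)}$. It is the required extension.
\end{proof}

\subsection{NIP of the Banach lattice theory}
\begin{theorem}\label{thm:tsirelson}
The space $X$ is isomorphic to Tsirelson's space, and its complete theory
is NIP in the language of Banach lattices. In particular, there is an
infinite-dimensional Banach space with an NIP theory that contains no
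isomorphic copy of $c_0$ or of any $\ell_p$.
\end{theorem}
\begin{proof}
The isomorphism is Lemma~\ref{lem:norm}(d). Suppose that a Banach lattice
formula $\varphi(\bar x;\bar y)$ has IP, with thresholds $r<s$, on an
indiscernible sequence $(\bar a_n)_{n\ge0}$ in $\U$. Automorphisms $\tau$
of $\U$ fix $X$ pointwise, preserve $\nu$, and satisfy
$\tau(w_kz)=w_{\tau(k)}\tau z$. So the $\bar a_n$ have the same
$X$-components.

Choose a good sublattice $E_0$ containing the $W$-components of $\bar a_0$,
and a countable set $C_0$ controlling all its vectors. Enlarge $\bar a_0$
to a countable tuple $\alpha_0$ that lists $C_0$, these components, and
dense subsets of the two summands of $E_0$. Transport this by automorphisms
to obtain $\alpha_n,E_n,C_n$. By Ramsey's theorem and compactness we may
assume that $(\alpha_n)$ is indiscernible. Choose $\bar b$ with
\[
 \varphi(\bar a_{2n};\bar b)\le r<s\le\varphi(\bar a_{2n+1};\bar b)
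 \qquad(n\ge0),
\]
and enlarge it in the same way to $\beta$, with sublattice $F$ and control
set $D$. Extracting once more, we may also assume that the sequence of
pairs $(\alpha_{2n},\alpha_{2n+1})$ is indiscernible over $\beta$.

The values of an NIP formula converge along an indiscernible sequence. If
they are constant on the even terms and on the odd terms, they are
therefore constant. We apply this twice. First, $(I,<)$ is NIP, so it has
an automorphism $f$ that fixes $D$ pointwise and sends the enumerated set
$C_0$ to $C_1$. Second, $(W,\nu)$ embeds in an atomless $L_1$-lattice,
whose theory is stable and eliminates quantifiers
\cite[Section~17]{BBHU}. So every lattice-linear expression in the listed
vectors of $W$ has the same $\nu$-norm at $(\alpha_0,\beta)$ and at
$(\alpha_1,\beta)$.

This gives a $\nu$-isometric lattice isomorphism $U$ between the closed
sublattices generated by $E_0\cup F$ and by $E_1\cup F$. It is the identity
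on $F$. On $E_0$ it agrees with an automorphism $\tau$ of $\U$ sending
$\alpha_0$ to $\alpha_1$. For $y\in F$ we have $w_ky=w_{f(k)}y$, because
$f$ fixes $D$. For $z\in E_0$ we have
$U(w_kz)=w_{\tau(k)}Uz=w_{f(k)}Uz$, because $f\tau^{-1}$ fixes $C_1$.
Multiplication by $w_k$ is a lattice homomorphism. Hence the two generated
sublattices are good and $U$ is an $f$-isomorphism.
Proposition~\ref{prop:elementary} now gives
$\varphi(\bar a_0;\bar b)=\varphi(\bar a_1;\bar b)$, a contradiction.
\end{proof}

\begin{corollary}
For $1<r<\infty$, the $r$-convexified Tsirelson space has an equivalent
norm with an NIP theory. Thus the example in Theorem~\ref{thm:tsirelson}
can be chosen superreflexive.
\end{corollary}
\begin{proof}
The signed power $x\mapsto x^r$ maps balls of $X^{(r)}$ onto balls of $X$.
It turns the norm into $\|x\|^{1/r}$ and addition into
$(x^{1/r}+y^{1/r})^r$. The latter function is continuous and positively
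homogeneous, so it is a uniform limit of lattice-linear terms on balls.
Hence the lattice $X$ interprets $X^{(r)}$. These spaces are superreflexive
and contain no $c_0$ or $\ell_p$ \cite{FJ,CS}.
\end{proof}

\appendix
\section{Sharpness of the universality theorem}\label{app}
Part (a) below shows that $\Hilb$ cannot be omitted from
Theorem~\ref{thm:universal}(a). Part (b) shows that the summand $K$ cannot
be omitted from Theorem~\ref{thm:universal}(b), even for the theory of an
infinite set. Part (c) shows that the classification fails for some
continuous theory, whatever renormings of Hilbert space are used.

\begin{proposition}
\begin{enumerate}
\item Some configuration is admitted by the theory of every
infinite-dimensional Banach space and by no classical distal theory, such
as $\Th(\N,<)$.
\item No infinite-dimensional $\aleph_0$-categorical Banach space has
linear isometry group isomorphic to $\{\pm1\}\times S_\infty$.
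\item There is a separable metric structure whose automorphism group embeds
in the linear isometry group of no separable reflexive space.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), let $\Gamma$ be a countable subset of the sphere of $\ell_2$ that
is dense in each coordinate sphere $S^d$. Give it the relations
$\|x-y\|<1/2$ and $\|x-y\|>3/2$, and forbid a pair lying in both. By
Dvoretzky's theorem, every infinite-dimensional Banach space admits this
configuration.

In a classical theory admitting it, some formula $\theta(x,y)$ separates
the two relations. If the theory is distal, there is $c>0$ such that, for
any finitely supported probability measure, $\theta$ is constant on a
product of two sets of measure at least $c$ \cite{ChS}. Push the uniform
measure on $S^d$ to a finite $1/10$-net in $\Gamma$ by a nearest point map,
and then into the model. We obtain $A,B\subseteq S^d$ of measure at least
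$c$. For large $d$, concentration of measure puts $A$ within distance
$1/10$ of both $B$ and $-B$. The product then meets both relations, a
contradiction.

For (b), a group isomorphism would be topological by automatic continuity
\cite{KR}. By the reconstruction theorem \cite{BK}, the space would be
bi-interpretable with $M^\pm$ for a pure set $M$. It would then be
interpretable in $(\N,<)$, contrary to (a).

For (c), every Polish group is the automorphism group of a separable metric
structure in a countable language \cite{Mel}. Take
$\mathrm{Homeo}_+[0,1]$. Its homomorphisms to Polish groups are continuous
\cite{RS}, and its continuous isometric representations on reflexive spaces
are trivial \cite{Meg}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Be} S.~F. Bellenot, The Banach space $T$ and the fast growing
hierarchy from logic, \emph{Israel J. Math.} 47 (1984).
\bibitem{BBHU} I. Ben Yaacov, A. Berenstein, C.~W. Henson and A. Usvyatsov,
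Model theory for metric structures, in \emph{London Math. Soc. Lecture Note
Ser.} 350, 2008.
\bibitem{BK} I. Ben Yaacov and A. Ka\"ichouh, Reconstruction of separably
categorical metric structures, \emph{J. Symb. Log.} 81 (2016).
\bibitem{CO} P.~G. Casazza and E. Odell, Tsirelson's space and minimal
subspaces, \emph{Longhorn Notes}, University of Texas, 1982--83.
\bibitem{CS} P.~G. Casazza and T.~J. Shura, \emph{Tsirelson's Space},
Lecture Notes in Math. 1363, 1989.
\bibitem{CPT} A. Chernikov, D. Palac\'in and K. Takeuchi, On
$n$-dependence, \emph{Notre Dame J. Form. Log.} 60 (2019).
\bibitem{ChS} A. Chernikov and S. Starchenko, Regularity lemma for distal
structures, \emph{J. Eur. Math. Soc.} 20 (2018).
\bibitem{CH} A. Chevalier and E. Hrushovski, Piecewise interpretable
Hilbert spaces, arXiv:2110.05142.
\bibitem{DGK} A. Dmitrieva, F. Gallinaro and M. Kamsma, Dividing lines
between positive theories, \emph{J. Symb. Log.}
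\bibitem{FR} V. Ferenczi and C. Rosendal, Displaying Polish groups on
separable Banach spaces, \emph{Extracta Math.} 26 (2011).
\bibitem{FJ} T. Figiel and W.~B. Johnson, A uniformly convex Banach space
which contains no $\ell_p$, \emph{Compositio Math.} 29 (1974).
\bibitem{Ha} J. Hanson, Metric spaces are universal for bi-interpretation
with metric structures, \emph{Ann. Pure Appl. Logic} 174 (2023).
\bibitem{HR} C.~W. Henson and Y. Raynaud, Asymptotically Hilbertian modular
Banach spaces: examples of uncountable categoricity, \emph{Comment. Math.}
56 (2016).
\bibitem{AIM} J. Iovino, W. Johnson, C. Ortiz, Y. Raynaud, C. Rosendal,
A. Usvyatsov and M. VanDieren, Report on Banach spaces, American Institute
of Mathematics workshop report.
\bibitem{KR} A.~S. Kechris and C. Rosendal, Turbulence, amalgamation, and
generic automorphisms of homogeneous structures, \emph{Proc. London Math.
Soc.} 94 (2007).
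\bibitem{Kh} K. Khanaki, $\aleph_0$-categorical Banach spaces contain
$\ell_p$ or $c_0$, \emph{Math. Log. Q.} 67 (2021).
\bibitem{KhP} K. Khanaki and A. Pillay, Remarks on the NIP in a model,
\emph{Math. Log. Q.} 64 (2018).
\bibitem{KP} K. Khanaki and P. Poitevin, Separable models of an NIP Banach
space theory, arXiv:2611.33260.
\bibitem{KKS} B. Kim, H.-J. Kim and L. Scow, Tree indiscernibilities,
revisited, \emph{Arch. Math. Logic} 53 (2014).
\bibitem{KM} J.-L. Krivine and B. Maurey, Espaces de Banach stables,
\emph{Israel J. Math.} 39 (1981).
\bibitem{Lu} M. Lupini, preprint on norm formulas, 2026, Theorems 9.4 and
9.5, as reported in \cite{KP,Po}.
\bibitem{Meg} M. Megrelishvili, Every semitopological semigroup
compactification of the group $H_+[0,1]$ is trivial, \emph{Semigroup Forum}
63 (2001).
\bibitem{Mel} J. Melleray, A note on Hjorth's oscillation theorem,
\emph{J. Symb. Log.} 75 (2010).
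\bibitem{OT} E. Odell and N. Tomczak-Jaegermann, On certain equivalent
norms on Tsirelson's space, \emph{Illinois J. Math.} 44 (2000).
\bibitem{Po} P. Poitevin, The norm formula in a Banach space and in its
complete theory, arXiv:2611.15930.
\bibitem{RS} C. Rosendal and S. Solecki, Automatic continuity of
homomorphisms and fixed points on metric compacta, \emph{Israel J. Math.}
162 (2007).
\bibitem{Si} P. Simon, \emph{A Guide to NIP Theories}, Cambridge University
Press, 2015.
\end{thebibliography}
\end{document}
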